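\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\slashed{D}}
\newcommand{\sph}{\mathbb{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title[Bifurcation for super-Liouville equations on the sphere]{An elementary proof of bifurcation for super-Liouville equations on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jevnikar, Malchiodi and Wu showed that non-trivial solutions of the super-Liouville equations on $\sph^2$ bifurcate from every Dirac eigenvalue larger than one. We give a short proof, based on an explicit ansatz and the implicit function theorem, which yields a smooth curve of such solutions.
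\end{abstract}

\maketitle

\section{Introduction}

The super-Liouville equations couple the Liouville equation, which governs conformal metrics of constant curvature on a surface, to a Dirac equation. They come from supersymmetric field theory, and their analytic study was started by Jost, Wang and Zhou~\cite{JWZ}. Non-trivial solutions in genus larger than one were found by min-max methods in~\cite{JMW1}.

On the round sphere $(\sph^2,g_0)$, with spinor bundle $S$ and Dirac operator $\D$, the system considered by Jevnikar, Malchiodi and Wu in~\cite{JMW2} is
\begin{equation}\label{EL}\tag{EL}
 \begin{cases}
  -\Delta u=e^{2u}-1+\rho e^u|\psi|^2,\\[2pt]
  \D\psi=\rho e^u\psi.
 \end{cases}
\end{equation}
Here $u$ is a real function, $\psi$ is a section of $S$, and $\rho>0$ is a parameter. The pair $(0,0)$ always solves~\eqref{EL}, and for $\rho>1$ Killing spinors give further solutions with constant $u$. The M\"obius group acts on solutions. Following~\cite{JMW2}, a solution is called \emph{non-trivial} if no pair in its M\"obius orbit has constant function component. A number $\rho_*$ is a \emph{bifurcation point} if there are non-trivial solutions $(u_l,\psi_l)$, with parameters $\rho_l\to\rho_*$, which tend to $(0,0)$ in $H^1(\sph^2)\times H^1(S)$.

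Since $\Spec(\D)=\mathbb{Z}\setminus\{0\}$, see~\cite[Chapter~2]{G}, the eigenvalues larger than one are the integers $k\ge2$. We prove the following.

\begin{thm}\label{thm:main}
Every integer $k\ge2$ is a bifurcation point for~\eqref{EL}. More precisely, there is a family of smooth solutions $(u_s,\psi_s)$ with parameters $\rho_s$, defined for $s$ near $0$ and smooth in $s$ with respect to every $C^m$ norm, such that $(u_0,\psi_0;\rho_0)=(0,0;k)$ and $(u_s,\psi_s)$ is non-trivial for $s\neq0$.
\end{thm}

The first assertion is~\cite[Theorem~1.1]{JMW2}. As in that paper, it carries over to every metric on $\sph^2$ by conformal covariance, see Section~\ref{sect:prelim}. Our construction also shows that all $\rho$ slightly larger than $k$ are attained, see Remark~\ref{rmk:direction}.

The difficulty is that the linearization of~\eqref{EL} at $(0,0;k)$ has a large kernel: three dimensions come from the M\"obius group and $4k$ from the eigenspinors. The proof in~\cite{JMW2}, the only one we know of, is Morse-theoretic. It combines a Nehari manifold built from weighted eigenspinors, a Kazdan--Warner identity, an improved Moser--Trudinger inequality, a Palais--Smale analysis and a deformation of sublevels. More recently Han and Zhou~\cite{HZ} obtained least-energy solutions for equations with even coefficient functions. By their classification, for~\eqref{EL} with $\rho>1$ these are the Killing spinor solutions up to M\"obius maps, so they are not the solutions sought here.

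Our starting point is an explicit ansatz which turns~\eqref{EL} into two scalar equations on $[-1,1]$. Once the amplitude of the spinor is factored out, their linearization can be inverted by inspecting its action on monomials. The implicit function theorem in a space of power series then gives the solutions, together with their smoothness. Neither variational methods nor elliptic estimates are needed.

The ingredients have well-known precedents. Removing the M\"obius degeneracy by evenness goes back to Moser~\cite{M}, and is used for super-Liouville equations in~\cite{HZ}. Factoring out the amplitude is the device of Crandall and Rabinowitz~\cite{CR}; for bifurcation within symmetry classes for Liouville systems, see~\cite{BGG}. The ansatz is a form of the separation of variables for $\D$, see~\cite{CH}, and a reduction to ordinary differential equations was applied to the related Dirac--Einstein system in~\cite{MMX}. First-order operators containing a reflection, like the one below, also occur in supersymmetric quantum mechanics~\cite{PVZ}.

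Section~\ref{sect:prelim} recalls two standard facts about $\D$, Section~\ref{sect:ansatz} introduces the ansatz, and Section~\ref{sect:local} solves the reduced equations.

\section{Preliminaries}\label{sect:prelim}

We first write $\D$ in coordinates. For $x\in\R^3$ put
\[
 w=x^1+ix^2,\qquad t=x^3,\qquad
 \sigma(x)=\begin{pmatrix} t&\bar w\\ w&-t\end{pmatrix},
\]
so that $|w|^2=1-t^2$ on $\sph^2$. Restricting spinors from $\R^3$ identifies $S$ isometrically with $\sph^2\times\C^2$. By the spinorial Gauss formula, see~\cite{F} or~\cite[Chapter~1]{G}, Clifford multiplication and the spin connection are then
\[
 \gamma(X)=-i\sigma(x\times X),\qquad \nabla^S_X=\p_X-\tfrac12\gamma(X),\qquad X\in T_x\sph^2.
\]
Summing $\gamma(e_j)\nabla^S_{e_j}$ over an orthonormal frame gives the familiar expression
\begin{equation}\label{eq:Dirac}
 \D=1-i\sigma(x\times\nabla)=
 \begin{pmatrix}
  1+w\p_w-\bar w\p_{\bar w} & \bar w\p_t-2t\p_w\\[2pt]
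  2t\p_{\bar w}-w\p_t & 1-w\p_w+\bar w\p_{\bar w}
 \end{pmatrix}.
\end{equation}
The vector fields in the four entries are tangent to $\sph^2$, so they may be applied to any extension of a spinor to $\R^3$. The opposite sign convention for $\gamma$ gives $-\D$, which is conjugate to $\D$ by the fibrewise isometry $\gamma(e_1)\gamma(e_2)$; thus the choice of sign does not matter.

Next, for $g=e^{2v}g_0$ there is a fibrewise isometry $\beta$ between the spinor bundles of $g_0$ and $g$ such that $\D_g(e^{-v/2}\beta\psi)=e^{-3v/2}\beta\D\psi$, see~\cite[Chapter~1]{G}. Since $\Delta_g=e^{-2v}\Delta$ and $K_g=e^{-2v}(1-\Delta v)$, the map
\begin{equation}\label{eq:conformal}
 (u,\psi)\longmapsto(u-v,\;e^{-v/2}\beta\psi)
\end{equation}
takes solutions of~\eqref{EL} to solutions of
\[
 -\Delta_g u=e^{2u}-K_g+\rho e^u|\psi|^2,\qquad \D_g\psi=\rho e^u\psi,
\]
with the same $\rho$. By uniformization, every smooth metric on $\sph^2$ has the form $e^{2v}g_0$ up to a diffeomorphism. Hence Theorem~\ref{thm:main} transfers to all metrics, with the eigenvalues and the trivial solutions referred to the round representative.

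The M\"obius action is pull-back followed by a map of the form~\eqref{eq:conformal}. All we need about it is that a M\"obius map $\varphi$ replaces $|\psi|$ by $|\psi|\circ\varphi$ times a positive function.

\section{A symmetric ansatz}\label{sect:ansatz}

Fix an integer $k\ge2$ and consider the polynomial spinors
\[
 \eta_\pm=\frac{w^{k-1}}{2}\begin{pmatrix}1\pm t\\ \pm w\end{pmatrix}.
\]
On $\sph^2$ they are pointwise orthogonal, and $|\eta_\pm|^2=\frac12(1\pm t)(1-t^2)^{k-1}$. For a real function $f=f(t)$ on $[-1,1]$ write $\check f(t)=f(-t)$ and set
\[
 \Psi_f=f\,\eta_++\check f\,\eta_-.
\]
Then $|\Psi_f|^2$ is the even function
\begin{equation}\label{eq:Q}
 Q_f=\tfrac12(1-t^2)^{k-1}\big[(1+t)f^2+(1-t)\check f^{\,2}\big].
\end{equation}

\begin{lemma}\label{lemma:ansatz}
Let $s\in\R$, and let $u,f\in C^\infty([-1,1])$ be real functions with $u$ even. If
\begin{equation}\label{eq:reduced}
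 \begin{cases}
  \big((1-t^2)u'\big)'+e^{2u}-1+s^2\rho e^uQ_f=0,\\[2pt]
  (1+t)f'+kf-\rho e^u\check f=0,
 \end{cases}
\end{equation}
then $(u,s\Psi_f)$ is a smooth solution of~\eqref{EL} on $\sph^2$.
\end{lemma}

\begin{proof}
The pair is smooth because $t$ and $\eta_\pm$ are smooth on the whole sphere. Functions of $t$ satisfy $\Delta u=((1-t^2)u')'$, which gives the first equation of~\eqref{EL}.

For functions $p,q$ of $t$, formula~\eqref{eq:Dirac} gives
\[
 \D\begin{pmatrix}w^{k-1}p\\ w^kq\end{pmatrix}
 =\begin{pmatrix}w^{k-1}\big[kp+(1-t^2)q'-2ktq\big]\\[2pt] -w^k\big[p'+(k-1)q\big]\end{pmatrix}.
\]
Taking $p=\frac12(1\pm t)h$ and $q=\pm\frac12h$, for any smooth $h=h(t)$, we get
\[
 \D(h\,\eta_\pm)=\big[kh\pm(1\pm t)h'\big]\eta_\mp.
\]
The second equation of~\eqref{eq:reduced} therefore says that $\D(f\eta_+)=\rho e^u\check f\eta_-$. Since $u$ is even, the same equation evaluated at $-t$ reads $k\check f-(1-t)(\check f)'=\rho e^uf$, so that $\D(\check f\eta_-)=\rho e^uf\eta_+$. Adding the two identities gives $\D\Psi_f=\rho e^u\Psi_f$.
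\end{proof}

\section{Solutions around the origin}\label{sect:local}

For $s=0$ and $\rho=k$, system~\eqref{eq:reduced} has the solution $(u,f)=(0,1)$. We continue it to small $s$ in the real Banach spaces
\[
 X_j=\Big\{h=\sum_{n\ge0}c_nt^n:\ \|h\|_j=\sum_{n\ge0}(1+n)^j\,2^n|c_n|<\infty\Big\},\qquad j=0,1,2.
\]
Let $E_j\subset X_j$ be the closed subspace of even functions. Directly from the definition, $X_0$ is a Banach algebra, $h\mapsto\check h$ is an isometry, and differentiation is bounded from $X_{j+1}$ to $X_j$. Moreover, $X_0$ embeds continuously in every $C^m([-1,1])$, because $n^m\le C_m2^n$.

The linearized problem will involve the operators
\[
 Av=\big((1-t^2)v'\big)'+2v,\qquad Bh=(1+t)h'+k\big(h-\check h-h(0)\big).
\]

\begin{lemma}\label{lemma:linear}
The maps $A\colon E_2\to E_0$ and $B\colon X_1\to X_0$ are isomorphisms.
\end{lemma}

\begin{proof}
On monomials we have
\[
 At^n=a_n\Big(t^n-\frac{n}{n+2}\,t^{n-2}\Big)\quad(n\text{ even}),\qquad
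 Bt^n=b_n\Big(t^n+\frac{n}{b_n}\,t^{n-1}\Big),
\]
where the lower-order terms are absent for $n=0$, and
\[
 a_n=(1-n)(n+2),\qquad
 b_n=\begin{cases}-k,& n=0,\\ n+2k,& n\text{ odd},\\ n,& n\ge2\text{ even}.\end{cases}
\]
For even $n$ the number $|a_n|$ is comparable to $(1+n)^2$, and for all $n$ the number $|b_n|$ is comparable to $1+n$. So the diagonal maps $t^n\mapsto a_nt^n$ and $t^n\mapsto b_nt^n$ are isomorphisms $E_2\to E_0$ and $X_1\to X_0$, respectively.

Each of $A$ and $B$ is its diagonal map followed by an operator $\Id+N$, where $N$ annihilates constants and sends $t^n$ to a monomial of lower degree with coefficient of modulus at most~$1$. Since $\|t^n\|_0=2^n$, we have $\|N\|\le\frac12$ on $E_0$, respectively $X_0$. Hence $\Id+N$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scale of $f$ can be absorbed in $s$, and we fix it by requiring $\rho=kf(0)$. With $\varepsilon=s^2$, system~\eqref{eq:reduced} becomes $F(\varepsilon,u,f)=0$, where
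\[
 F\colon\R\times E_2\times X_1\to E_0\times X_0,\qquad
 F(\varepsilon,u,f)=
 \begin{pmatrix}
  \big((1-t^2)u'\big)'+e^{2u}-1+\varepsilon kf(0)e^uQ_f\\[3pt]
  (1+t)f'+kf-kf(0)e^u\check f
 \end{pmatrix}.
\]
The first component is even because $u$ and $Q_f$ are. The map $F$ is smooth, being built from bounded linear maps, products and the exponential of the Banach algebra $X_0$. We have $F(0,0,1)=0$, and the differential in $(u,f)$ at this point is
\[
 (v,h)\longmapsto(Av,\;Bh-kv).
\]
This triangular map is an isomorphism by Lemma~\ref{lemma:linear}. The implicit function theorem gives a smooth curve $\varepsilon\mapsto(U_\varepsilon,f_\varepsilon)\in E_2\times X_1$, defined near $0$, with $(U_0,f_0)=(0,1)$ and $F(\varepsilon,U_\varepsilon,f_\varepsilon)=0$. By Lemma~\ref{lemma:ansatz},
\[
 u_s=U_{s^2},\qquad \psi_s=s\,\Psi_{f_{s^2}},\qquad \rho_s=kf_{s^2}(0)
\]
solve~\eqref{EL}. They depend smoothly on $s$ in every $C^m$ norm and equal $(0,0;k)$ at $s=0$.

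It remains to check non-triviality for small $s\ne0$. By~\eqref{eq:Q} and $k\ge2$, the spinor $\psi_s$ vanishes at the poles, while on the equator $|\psi_s|=|s|\rho_s/k>0$. Thus every pair in the M\"obius orbit of $(u_s,\psi_s)$ is a solution whose spinor vanishes somewhere but not everywhere. Its function component cannot be constant, since the first equation of~\eqref{EL} would then force the spinor to have constant length.
\end{proof}

\begin{rmk}\label{rmk:direction}
Although the theorem does not require it, one can read off the direction of the branch. Let $v=\p_\varepsilon U_\varepsilon|_{\varepsilon=0}$. Differentiating $F=0$ gives $Av=-k(1-t^2)^{k-1}$. Since $tAv=\big((1-t^2)(tv'-v)\big)'$, integration from $t=1$ yields
\[
 tv'-v=\tfrac12(1-t^2)^{k-1}.
\]
Hence $v(0)=-\frac12$ and $v''=-(k-1)(1-t^2)^{k-2}\le0$ on $[-1,1]$. As $v$ is even, $v\le-\frac12$ there. So for small $s\neq0$ we have $u_s<0$ and $f=f_{s^2}>0$ on $[-1,1]$. At a maximum point $t_0\in[-1,1]$ of $f$ we have $(1+t_0)f'(t_0)\ge0$, and~\eqref{eq:reduced} gives
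\[
 kf(t_0)\le\rho_se^{u_s(t_0)}f(-t_0)<\rho_sf(t_0).
\]
Thus $\rho_s>k$. By continuity, \eqref{EL} has a non-trivial solution for every $\rho$ in some interval $(k,k+\delta_k)$ with $\delta_k>0$.
\end{rmk}

\end{document}
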